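\documentclass[leqno]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{convention}[defn]{Convention}
\newtheorem{no}[defn]{}
\numberwithin{equation}{defn}

\newcommand{\A}{\mathbb A}\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\rm m}}\newcommand{\Gb}{\overline{\mathbb G}}
\newcommand{\cube}{\overline{\square}}
\newcommand{\sA}{\mathcal A}\newcommand{\sB}{\mathcal B}\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}\newcommand{\sF}{\mathcal F}\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}\newcommand{\sJ}{\mathcal J}\newcommand{\sO}{\mathcal O}
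\newcommand{\sP}{\mathcal P}\newcommand{\sQ}{\mathcal Q}\newcommand{\sT}{\mathcal T}
\newcommand{\sW}{\mathcal W}\newcommand{\sX}{\mathcal X}\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Ztr}{\Z_{\rm tr}}\newcommand{\Qtr}{\Q_{\rm tr}}
\newcommand{\CI}{\mathbf{CI}}\newcommand{\Ho}{\mathbf H}
\newcommand{\MO}{\underline{M}\Omega}
\newcommand{\dd}{\mathrm d}\newcommand{\red}{{\rm red}}\newcommand{\Nis}{{\rm Nis}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Suslin homology with modulus in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every proper modulus pair over a field of characteristic zero, we express its
Suslin homology with modulus, in all degrees and with integral coefficients, through ordinary
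Suslin homology and the cohomology of absolute differential forms. We also show that
it is the homology of the motive with modulus of the pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero, $X$ a proper $k$-scheme, and $D$ an effective
Cartier divisor on $X$ whose complement $U$ is smooth. The Suslin homology with modulus
$H_i^S(X,D)$, defined by S.~Saito, is built from the finite correspondences from $\A^n$ to
$U$ whose growth at infinity is controlled by $D$ (see \ref{suslin}). It maps to the Suslin
homology $H_i^S(U)$ of \cite{SV}, and $H_0^S(X,D)$ is the Chow group of zero-cycles with
modulus. R\"ulling and Yamazaki \cite{RY} computed these groups for curves, and more
generally for relative curves. The main result of this paper treats all dimensions.

\begin{thm}\label{thm-intro}
Assume that $X$ is smooth of pure dimension $d$ and that $|D|$ is a simple normal crossing
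divisor. Put
\[
\sQ^q=\Omega^q_{X/\Q}(\log|D|)\otimes\frac{\sO_X(-D_\red)}{\sO_X(-D)},
\qquad \sW=\sQ^{d-1}/\dd\sQ^{d-2}.
\]
Then there is a long exact sequence
\[
\cdots\to H^S_{i+1}(U)\to H^{d-1-i}(X,\sW)\to H_i^S(X,D)\to H_i^S(U)\to H^{d-i}(X,\sW)\to\cdots.
\]
\end{thm}

The assumptions on $X$ and $|D|$ are no restriction, since a resolution which is an
isomorphism over $U$ does not change $H_i^S(X,D)$. For $d=1$ the exponential identifies $\sW$
with the unipotent part of $\sO_D^\times$, in agreement with the relative Picard group found
in \cite{RY}.

The question whether $H_i^S(X,D)\to H_i^S(U)$ is bijective for reduced $D$ was raised in
\cite[\S3]{RY}. The answer depends on the singularities of $D$.

\begin{cor}\label{cor-intro}
Assume that $X$ is smooth.
\begin{enumerate}
\item If $D$ is a reduced simple normal crossing divisor, then $H_i^S(X,D)\cong H_i^S(U)$ for
all $i$.
\item If $k$ is algebraic over $\Q$, then the sequence of Theorem \ref{thm-intro} holds for
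every $D$ with $\sW=\omega_X\otimes\sO_X/\sJ$, where $\sJ$ is the multiplier ideal of
$(1-\epsilon)D$ for $0<\epsilon\ll1$. In particular, if $(X,D)$ is log canonical, then
$H_i^S(X,D)\cong H_i^S(U)$ for all $i$.
\item If $D\subset X=\P^2_\Q$ is the union of three distinct lines through a point, then
$H_1^S(X,D)\cong\Q$ and $H_1^S(U)=0$.
\end{enumerate}
\end{cor}

The computation in \cite{RY} was made in anticipation of a theory of motives with modulus.
Such a category $\mathbf{MDM}^{\rm eff}$ has since been constructed by Kahn, Miyazaki, Saito
and Yamazaki \cite{KMSY3}. They describe its morphisms by a \emph{derived} Suslin complex, and
by algebraic cycles when the target has empty modulus. We show that the homology of the motive
of a pair is always given by cycles.

\begin{thm}\label{thm-MDM}
For every $(X,D)$ as in the first paragraph and every $i\in\Z$,
\[
H_i^S(X,D)\cong\Hom_{\mathbf{MDM}^{\rm eff}}(\Z[i],M(X,D)).
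\]
\end{thm}

For $i=0$, Corollary \ref{cor-intro}(1) and further comparison results for reduced divisors
are due to Binda and Krishna \cite{BK} and to Nakamura \cite{Na}. Kai and Miyazaki \cite{KaiM}
compare Suslin homology with modulus and higher Chow groups with modulus as pro-groups. With
finite coefficients the multiplicities of $D$ play no role. This was shown by Miyazaki
\cite{Mi} for higher Chow groups and by Matsumoto \cite{Ma} for motives, and it is the easy
part of our theorem (Corollary \ref{finite}). The de Rham complex behind $\sW$ is the absolute
version of the one used for the regulator of Binda and Saito \cite{BS}.

The proof in \cite{RY} manipulates the equations of divisors, and has no direct analogue in
higher dimension. We prove instead a modulus version of Voevodsky's theorem that a locally
trivial presheaf has acyclic Suslin complex (Theorem \ref{acyclic}). The known invariance
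theorems for cohomology \cite{Sa}, \cite{BRS}, \cite{Ko}, \cite{KMS} require hypotheses, such
as semipurity, which we do not have for the homology presheaves of a Suslin complex. We
therefore map that complex to another one whose homology presheaves are \emph{saturated}
(Definition \ref{sat}). The key point is that this can be done without killing any homology
class over $k$ in a given degree (Propositions \ref{slope} and \ref{criterion}). Descent then
reduces Theorem \ref{thm-intro} to products of projective lines, where it follows from the
Hochschild--Kostant--Rosenberg theorem. Characteristic zero is used throughout, and we do not
treat the relative groups of \cite{RY} over a base of positive dimension.

\begin{convention}
The field $k$ has characteristic zero. A $k$-scheme is separated and of finite type, and a
function field is a finitely generated extension of $k$. Presheaves are extended to limits,
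such as function fields and henselizations, by taking colimits. Differential forms are taken
over $\Q$ unless we indicate otherwise. A presheaf is \emph{rational} if its values are
$\Q$-vector spaces.
\end{convention}

\section{Modulus presheaves with transfers}

\begin{no}\label{pairs}
A \emph{pair} $\sX=(X,D)$ consists of a $k$-scheme $X$ and a positive rational multiple $D$ of
an effective Cartier divisor, such that $X^\circ=X\setminus|D|$ is smooth. It is a
\emph{$\Z$-pair} if $D$ is Cartier and \emph{proper} if $X$ is proper. It is \emph{log smooth}
if $X$ is smooth and $|D|$ has simple normal crossings. We identify a smooth scheme $Z$ with
$(Z,0)$, and set
\[
\sX^\nu=(X,\nu D),\quad (X,D)\otimes(Y,E)=(X\times Y,D\times Y+X\times E),\quad
\cube=(\P^1,\infty).
\]

Let $K\supset k$ be an algebraically closed field with a valuation $v$ which is trivial on
$k$. We write $\ell=-v$ and $\ell^+=\max(\ell,0)$. A \emph{valued point} of $\sX$ is a point
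$x\in X^\circ(K)$ which has a centre on $X$. We put $\|x\|=v(x^*D)$. For example,
$\|t\|=\ell^+(t)$ on $\cube$.

A prime correspondence from $Y^\circ$ to $X^\circ$ is \emph{admissible} for $(\sY,\sX)$ if,
for every valued point $y$ of $\sY$, each point $x$ corresponding to $y$ is a valued point of
$\sX$ with $\|x\|\le\|y\|$. By the valuative criteria, this says that its closure is proper
over $Y$ and satisfies the modulus condition. The morphisms $\sY\to\sX$ are the linear
combinations of admissible prime correspondences. A proper morphism $X'\to X$ which is an
isomorphism over $X^\circ$ gives an isomorphism of pairs, if $X'$ carries the pullback of $D$.
So every pair is isomorphic to a log smooth one.
\end{no}

\begin{no}\label{sheaves}
A \emph{presheaf} is an additive presheaf of abelian groups on the category of pairs. The one
represented by $\sX$ is $\Ztr(\sX)$. For a presheaf $F$ and a pair $\sY=(Y,E)$, consider the
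presheaf $V\mapsto F(V,E|_V)$ on $Y_\Nis$, and let $F_\sY$ be its associated sheaf. We call
$F$ a \emph{sheaf} if all these presheaves are already sheaves.

We say that $F$ has \emph{M-reciprocity} if $F(\sY)=\varinjlim F(\overline{\sY})$ for all
$\sY$. Here $\overline{\sY}$ runs through the \emph{compactifications} of $\sY$, the proper
pairs $(\overline Y,\overline E+\Sigma)$ with $Y=\overline Y\setminus|\Sigma|$ and
$\overline E|_Y=E$.

We use the following facts. They are proved for $\Z$-pairs in the references. They do not
involve $\cube$, and any finite diagram of pairs becomes a diagram of $\Z$-pairs after
rescaling, so they hold for all pairs with the same proofs (cf.\ \cite{KoM},
\cite[\S8]{KMS}).
\begin{enumerate}
\item Sheaves form a Grothendieck category, with an exact sheafification functor $a$. We have
\[
aF(\sY)=\varinjlim F_{\sY'}(Y'),\qquad
\Ext^i(\Ztr(\sY),aF)=\varinjlim H^i_\Nis(Y',(aF)_{\sY'}),
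\]
where $Y'\to Y$ is proper and an isomorphism over $Y^\circ$ \cite[Thm.~2]{KMSY1}.
\item The compactifications of $\sY$ form a pro-object, which is functorial in $\sY$ and
compatible with $\otimes$ \cite[\S\S1--2]{KMSY3}. M-reciprocity holds for $\Ztr(\sX)$ if $\sX$
is proper. It is preserved by kernels, extensions, colimits, and $F\mapsto F(\sY\otimes-)$.
\item The functor $a$ preserves M-reciprocity. Sheaves with M-reciprocity form a Grothendieck
category, in which $\Ext^i(\Ztr(\sY),-)$ is given by the same formula for proper $\sY$
\cite[Thm.~2]{KMSY2}.
\item The compactification of an elementary Nisnevich square of log smooth pairs is
represented by a cofiltered system of squares $(\sT_{ij})$ of proper pairs for which
\[
0\to\Ztr(\sT_{00})\to\Ztr(\sT_{01})\oplus\Ztr(\sT_{10})\to\Ztr(\sT_{11})\to0
\]
is an exact sequence of sheaves (\cite[Thm.~1.5.6]{KaM} and \cite{KMSY2}).
\end{enumerate}
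We write $\RHom(F,G)$ and $\Ext^i(F,G)$ for the derived functors applied to $aF$ and $aG$,
and $R\Gamma(\sY,G)=\RHom(\Ztr(\sY),G)$.
\end{no}

\begin{no}\label{saito}
A presheaf $G$ is \emph{cube invariant} if $G(\sY)=G(\sY\otimes\cube)$ for all $\sY$. The cube
invariant presheaves with M-reciprocity form an abelian category $\CI$. For $G\in\CI$, let $h$
be the Nisnevich sheafification of the restriction of $G$ to smooth schemes. Let $\tilde h$ be
the largest subpresheaf of $\sY\mapsto h(Y^\circ)$ which lies in $\CI$. There is a natural map
$G\to\tilde h$. We need the following results of Saito \cite{Sa}; see also \cite{RS} and
\cite[\S\S1--2]{BRS}.
\begin{enumerate}
\item If $B$ is a localization or henselization of a smooth scheme at a point, then $G(B)$
injects into the value of $G$ at the generic point \cite[Thm.~3.1]{Sa}.
\item We have $\tilde h(Z)=h(Z)$ for smooth $Z$ \cite[Thm.~0.1]{Sa}, and $\tilde h$ is a sheaf
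on $\Z$-pairs.
\item Let $\sY=(Y,E)$ be a log smooth $\Z$-pair and $i>0$. Then
$R^i\pi_*\tilde h_{\cube\otimes\sY}=0$ for the projection $\pi$ to $Y$ \cite[Thm.~9.3]{Sa}. If
$j$ is the inclusion of the complement of a smooth divisor transversal to $|E|$, then
$R^ij_*j^*\tilde h_\sY=0$ \cite[Cor.~8.6]{Sa}.
\end{enumerate}
\end{no}

\begin{no}\label{stalks}
Let $(K,v)$ be as in \ref{pairs}, with valuation ring $V$, and let $0\ne\varpi\in V$. By
resolution of singularities, $V$ is the filtered union of its smooth $k$-subalgebras $A$
containing $\varpi$. The \emph{stalk} of a presheaf $F$ is
\[
F(V,\varpi)=\varinjlim_A F(\Spec A,\Div\varpi).
\]
Over a large $A$, a given finite correspondence becomes a sum of graphs. Hence the stalk of
$\Ztr(\sX)$ is the free abelian group on the valued points $x\in X^\circ(K)$ with
$\|x\|\le v(\varpi)$.
\end{no}

\begin{no}\label{forms}
Absolute differential forms have transfers which commute with $\dd$ \cite[App.~A]{KSY}.
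Following \cite{RS}, \cite{KeM} and \cite{KMS}, we put, for $\sY=(Y,E)$ log smooth,
\[
\MO^q(\sY)=H^0\bigl(Y,\Omega^q_Y(\log|E|)(\lceil E\rceil-E_\red)\bigr).
\]
Since $\dlog u=n\,u^{-1/n}\dd u^{1/n}$, these are the forms on $Y^\circ$ whose pullback along
each valued point $y$ lies in $\bigcup_{\lambda<1}\varpi^{-\lambda}\Omega^q_V$, where
$v(\varpi)=\|y\|$. This description shows that $\MO^q$ is a presheaf, with stalks
$\bigcup_{\lambda<1}\varpi^{-\lambda}\Omega^q_V$. It is a sheaf and lies in $\CI$.
\end{no}

\section{Suslin complexes with modulus}

\begin{no}\label{suslin}
For a presheaf $F$, let $C_\bullet F$ be the complex of presheaves attached to the cubical
object $F(-\otimes\cube^{\otimes n})$, with faces $t_i=0,1$, modulo degenerate elements. For a
complex $F$ we take the direct sum total complex. We put
\[
h_iF=H_i(C_\bullet F),\qquad S(F)=C_\bullet F(\Spec k),
\]
and we often write $\sX$ for the presheaf which it represents. Up to a change of coordinate
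on $\P^1$, the definition in \cite{RY} reads $H_i^S(X,D)=H_iS(X,D)$.

Multiplication is a morphism $\cube\otimes\cube\to\cube$. By the formalism of intervals
\cite[App.~B]{KMSY3}, the presheaves $h_iF$ are therefore cube invariant. Moreover, if $E$ is
a complex with cube invariant homology, then $E\to C_\bullet E$ is a quasi-isomorphism and
\begin{equation}\label{adj}
\Hom(C_\bullet F,E)=\Hom(F,E)
\end{equation}
in the derived category of presheaves.

For an integer $\nu\ge1$ put $F^{[\nu]}(\sY)=F(\sY^\nu)$, and let
$F^{[\infty]}=\varinjlim_\nu F^{[\nu]}$. Thus $\Ztr(\sX)^{[\nu]}=\Ztr(\sX^{1/\nu})$. If $F$ has
M-reciprocity, then $S(F^{[\infty]})$ is the usual cubical Suslin complex of the restriction
of $F$ to smooth schemes. In particular $H_iS(\Ztr(\sX)^{[\infty]})=H_i^S(X^\circ)$ for proper
$\sX$.
\end{no}

\begin{lem}\label{rescale}
Let $\{F_N\}$ be a tower of complexes of presheaves in homological degrees $\ge0$. Assume that
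$\{h_qF_N(\sY)\}\to\{h_qF_N(\cube^\nu\otimes\sY)\}$ is a pro-isomorphism for all $q$ and
$\sY$. Then $\{H_iS(F_N)\}\to\{H_iS(F_N^{[\nu]})\}$ is a pro-isomorphism for all $i$.
\end{lem}

\begin{proof}
Define $C'_\bullet$ like $C_\bullet$, using the interval $\cube^\nu$. Then
$S(F^{[\nu]})=C'_\bullet F(k)$. Consider the square
\[
\begin{CD}
C_\bullet F_N(k)@>>>C'_\bullet F_N(k)\\ @VVV @VVV\\
C_\bullet(C_\bullet F_N)(k)@>>>C'_\bullet(C_\bullet F_N)(k).
\end{CD}
\]
Multiplication $\cube\otimes\cube^\nu\to\cube$ is admissible, so a $\cube^\nu$-invariant
presheaf is cube invariant. Hence both vertical maps are quasi-isomorphisms. The inclusions of
$C_\bullet F_N(k)$ into the two lower terms, in outer degree zero, induce pro-isomorphisms on
homology. On the right this follows from the assumption and the spectral sequence of the
double complex.
\end{proof}

\begin{no}
For rational numbers $a\ge0$ and $b>0$ put
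\[
T(a,b)=(\P^1,a\cdot0+b\cdot\infty),
\]
with coordinate $z$. We also allow the multiplicity $\infty$, meaning that the point is
removed. Thus $T(0,\infty)=\A^1$ and $T(\infty,\infty)=\Gm$.

Let $a,b$ be finite and $Y^\circ$ connected. A finite correspondence from $Y^\circ$ to
$T(a,b)^\circ$ is the divisor of a quotient of monic polynomials in $\sO(Y^\circ)[z]$, whose
constant terms are units if $a>0$. Its \emph{invariants} are its degree, the power sums $p_j$
of its points for the integers $j\ne0$ with $-a<j<b$, and, if $a>0$, the product of its
points. For $0<\lambda<1$, let $\sO^\lambda(\sY)$ be the group of $f\in\sO(Y^\circ)$ with
$\ell(f(y))\le\lambda\|y\|$ at all valued points.

The next lemma is a variant of the computation of $H^S_0$ in \cite{RY}; see also \cite{KoM}.
\end{no}

\begin{lem}\label{line}
In both statements, the lower bounds and the factor $\sO(Y^\circ)^\times$ are omitted if
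$a=0$.
\begin{enumerate}
\item Let $f,g$ be monic polynomials whose divisors have the same invariants. Suppose that at
some valued point all roots of $fg$ satisfy $\alpha\le\ell(z)\le\beta$. Then all roots of
$(1-t)f+tg$ satisfy
\[
\alpha-\ell^+(t)/a\le\ell(z)\le\beta+\ell^+(t)/b.
\]
\item The invariants give an isomorphism
\[
h_0T(a,b)(\sY)\cong\Z\oplus\sO(Y^\circ)^\times\oplus
\bigoplus_{0<j<a}\sO^{j/a}(\sY)\oplus\bigoplus_{0<j<b}\sO^{j/b}(\sY).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $n$ be the common degree. By Newton's identities, the coefficient $c_j$ of $z^{n-j}$
in $(1-t)f+tg$ is independent of $t$ for $j<b$. So $\ell(c_j)\le j\beta$ for $j<b$, and
$\ell(c_j)\le j\beta+\ell^+(t)\le j(\beta+\ell^+(t)/b)$ for $j\ge b$. This gives the upper
bound. For the lower bound use the reciprocal polynomials.

(2) The invariants of an admissible correspondence lie in the right hand side. That side is
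cube invariant, because a polynomial whose growth has order $<1$ is constant. So the map is
defined, and it is injective by (1). For $u\in\sO(Y^\circ)^\times$, $f\in\sO^{j/b}(\sY)$ and
$n\gg0$, the polynomials
\[
z^n+(-1)^nu,\qquad z^n-(f/j)z^{n-j}+(-1)^n
\]
define admissible correspondences, as their Newton polygons show. The first has product $u$,
and its relevant power sums vanish. The second has $p_j=f$, and $p_i=0$ for $-a<i<j$,
$i\ne0$. Descending induction on $j$, and the same argument for $1/z$, give surjectivity.
\end{proof}

\begin{cor}\label{finite}
For every presheaf $F$, the cone of $S(F)\to S(F^{[\infty]})$ has uniquely divisible homology.
\end{cor}

\begin{proof}
By Lemma \ref{line}(2), the difference between the identity of $\cube^\nu=T(0,\nu)$ and the
constant map $0$ is divisible up to homotopy. The homology presheaves of
$C_\bullet F\otimes^L\Z/n$ are cube invariant and killed by $n^2$, so they are
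$\cube^\nu$-invariant. Now apply Lemma \ref{rescale} to a constant tower.
\end{proof}

\begin{no}\label{weights}
Let $\Ho$ be the idempotent completion of the category of pairs with morphisms
$h_0(\sX)(\sY)\otimes\Q$. Rational cube invariant presheaves are functors on $\Ho$. Let
$\sigma$ be the automorphism $z\mapsto2z$ of $T(a,b)$. It multiplies $p_j$ by $2^j$ and acts
unipotently on the other two invariants. By Lemma \ref{line} and Yoneda's lemma, $\sigma$ is
annihilated in $\Ho$ by
\[
\Pi_{a,b}(\theta)=(\theta-1)\prod_{-a<j<b}(\theta-2^j).
\]
So $T(a,b)=\bigoplus_jT(a,b)_j$ in $\Ho$, where $\sigma-2^j$ is nilpotent on the $j$-th
summand. Put $O^\lambda=T(0,1/\lambda)_1$ for $0<\lambda<1$, and $\Gb=T(1,1)$. The same lemma
gives
\[
T(a,b)_j\cong O^{j/b}\quad(0<j<b),\qquad T(a,b)_{-j}\cong O^{j/a}\quad(0<j<a),
\]
and $T(a,b)_0\cong\Gb$ if $a>0$, compatibly with changes of $a$ and $b$. Further
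$T(0,b)_0=\Spec k$, and $T(0,b)$ is a direct summand of $T(1,b)$.

A \emph{toric pair} is a product $\sA=\bigotimes_{i=1}^sT(a_i,b_i)$ with $s\ge0$ and
$0<a_i,b_i<\infty$. Its \emph{weights} are the $m\in\Z^s$ with $-a_i<m_i<b_i$, and
$\sA=\bigoplus_m\sA_m$ in $\Ho$. For a rational $G\in\CI$, the summand $G(\sA\otimes\sY)_m$ is
the generalized eigenspace of $(2^\Z)^s\subset\Gm^s(k)$ for the character $m$. By passing to
summands and colimits, we get such a decomposition also when multiplicities $a_i=0$ or
$a_i,b_i=\infty$ occur.

When an actual presheaf is needed, $\sA_m\otimes\sZ$ denotes the localization of
$\Qtr(\sA\otimes\sZ)$ at the maximal ideal $(\sigma_i-2^{m_i})_i$ of
$\Q[\sigma_1,\dots,\sigma_s]$. Its Suslin complex is quasi-isomorphic to the corresponding
summand of $C_\bullet\Qtr(\sA\otimes\sZ)$.
\end{no}

\section{The main theorem}

\begin{no}\label{regulator}
We first define a regulator. The cohomology of $\MO^q$ is cube invariant, and on a log smooth
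pair it is the cohomology of the quasi-coherent sheaf in \ref{forms}. This is due to Kelly and
Miyazaki \cite{KeM}, see also \cite{KMS}; in the form needed here it is a special case of
Proposition \ref{coh} below.

Let $\mathbf D$ be the abelian category of dg modules over $\Omega_k^\bullet$. Choose an
injective resolution $I$ of $\MO^\bullet$ among sheaves with values in $\mathbf D$. Choose also
an injective resolution $I(k)\to J$ in $\mathbf D$. For a presheaf $F$ put
\[
R(F)=\Hom_{\mathbf D}(\Hom(C_\bullet F,I),J).
\]
This is an exact functor to complexes, and by \eqref{adj}
\begin{equation}\label{RF}
R(F)\simeq\RHom_{\mathbf D}\bigl(\RHom(F,\MO^\bullet),\Omega_k^\bullet\bigr).
\end{equation}
Evaluation gives a natural map of complexes $\rho\colon S(F)\to R(F)$.
\end{no}

\begin{lem}\label{duality}
Let $(X,D)$ be proper and log smooth of pure dimension $d$. Then
\[
R(X,D)\simeq R\Gamma\bigl(X,\Omega_X^{\ge d}(\log|D|)(-\lceil D\rceil)\bigr)[2d],
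\]
compatibly with changes of $D$ which preserve $|D|$.
\end{lem}

\begin{proof}
Put $\sE^\bullet=\Omega_X^\bullet(\log|D|)(\lceil D\rceil-D_\red)$ and
$\sF^\bullet=\Omega_X^\bullet(\log|D|)(-\lceil D\rceil)$. The wedge product maps
$\sF^\bullet\otimes\sE^\bullet$ to $\Omega_X^\bullet$. The trace
$H^d(X,\Omega^n_X)\to\Omega_k^{n-d}$ is $\Omega_k^\bullet$-linear and commutes with $\dd$. On
\v Cech complexes of a finite affine cover, the cup product thus gives maps
\begin{equation}\label{serre}
\check C(\sF^{d+j})[d]\to\Hom^j_{\Omega_k}(\check C(\sE^\bullet),\Omega_k^\bullet)
\end{equation}
in the derived category, which together form a map of complexes in $j$. Here $\Hom^j$ denotes
linear maps of degree $j$.

The graded module $\sE^\bullet$ is filtered by the submodules
$\Omega_k^\bullet\cdot\sE^{\le p}$. The quotients are
$\Omega_k^\bullet\otimes_k\sE^p_{/k}$, where $\sE^p_{/k}$ is formed with differentials over
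$k$. The same holds for $\sF^\bullet$. On these quotients \eqref{serre} is Serre duality between
$\sE^p_{/k}$ and $\sF^{d-p}_{/k}$. Hence \eqref{serre} is a quasi-isomorphism, and the terms of
$\check C(\sE^\bullet)$ are free as graded modules.

A dg module $M$ which is free as a graded module is resolved by the dg modules freely generated
by its shifts. So $\RHom_{\mathbf D}(M,\Omega_k^\bullet)$ is the complex
$\Hom^0_{\Omega_k}(M,\Omega^\bullet_k)\to\Hom^1_{\Omega_k}(M,\Omega^\bullet_k)\to\cdots$. The
lemma now follows from \eqref{RF}.
\end{proof}

\begin{thm}\label{main}
Let $\sX$ be a proper pair and $F=\Ztr(\sX)$. Then the square
\begin{equation}\label{square}
\begin{CD}
S(F)@>>>S(F^{[\infty]})\\ @V{\rho}VV @VV{\rho}V\\ R(F)@>>>R(F^{[\infty]})
\end{CD}
\end{equation}
is homotopy cartesian.
\end{thm}

On the way we prove the following analogue of \cite[Thm.~13.12]{MVW}.

\begin{thm}\label{acyclic}
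If $F$ is a presheaf with M-reciprocity and $aF=0$, then $S(F)$ is acyclic.
\end{thm}

\begin{rmk}
We deduce Theorem \ref{thm-intro}. For $\nu\gg0$ we have $\lceil D/\nu\rceil=D_\red$, so the
tower $R\Gamma(\sX^{1/\nu},\MO^\bullet)$ is eventually constant. By Lemma \ref{duality}, the cone
of the lower row of \eqref{square} is $R\Gamma(X,\sQ^{\ge d})[2d]$.

The complex $\sQ^\bullet$ is acyclic. Indeed, it is an iterated extension of complexes
$\Omega_X^\bullet(\log|D|)(-D')|_{D_i}$, where $D'$ has multiplicity $n_i\ge1$ along the
component $D_i=\{x_i=0\}$. On such a complex, contraction with $x_i\partial_{x_i}$ is locally a
homotopy between $0$ and multiplication by $n_i$. Hence $\sQ^{\ge d}\simeq\sW[-d]$, and
Theorem \ref{thm-intro} follows from Theorem \ref{main}.

Corollary \ref{cor-intro}(1) is the case $\sW=0$. For (2), take a log resolution
$\pi\colon X'\to X$ which is an isomorphism over $U$, and put $D'=\pi^*D$. Since
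$\Omega^1_k=0$, the sheaf $\sW$ on $X'$ is $\omega_{X'}/\omega_{X'}(D'_\red-D')$. We have
$D'-D'_\red=\lfloor(1-\epsilon)D'\rfloor$, so local vanishing \cite[Thm.~9.4.1]{La} gives
$R\pi_*\sW=\omega_X\otimes\sO_X/\sJ$. In (3), $\sJ$ is the maximal ideal of the triple point,
and $U=\A^1\times(\P^1\setminus\{0,1,\infty\})$ has no Suslin homology in positive degrees
\cite[Thm.~3.1]{SV}.
\end{rmk}

\begin{rmk}
We deduce Theorem \ref{thm-MDM}. Let $\Ztr(X,D)\to I$ be an injective resolution among sheaves
with M-reciprocity. By \ref{sheaves}(3), $C_\bullet I$ computes the derived Suslin complex. So
the right hand side of Theorem \ref{thm-MDM} is $H_iS(I)$, by \cite[Thm.~2]{KMSY3}. The
homology presheaves of the cone of $\Ztr(X,D)\to I$ satisfy the assumptions of Theorem
\ref{acyclic}, and this cone is the union of its bounded truncations. Hence
$S(X,D)\simeq S(I)$.
\end{rmk}

It remains to prove Theorems \ref{main} and \ref{acyclic}.

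\section{Saturated presheaves}

In this section all presheaves are rational, and $K$ denotes a function field. The first two
lemmas adapt the transfer arguments of Voevodsky and of \cite{Sa}.

\begin{lem}\label{torus}
Let $G\in\CI$ satisfy $G(K)=0$ for all $K$. Then $G(\Gm^s\otimes K)=0$ for all $s$ and $K$.
\end{lem}

\begin{proof}
By induction, applied to $G(\Gm\otimes-)$, we may assume $s=1$. A section extends to
$T(n,n)\otimes K$ for some integer $n$. It vanishes on the open set $V=\{e\ne0\}$ of
$\Gm\otimes K$, for some $e\in K[z]$ with $e(0)\ne0$. Choose $c\in V(K)$. For $M\gg0$ there is a
monic $f\in K[x^{\pm1}][z]$ of degree $M+1$ with $f\equiv1$ modulo $e$, whose $n$ highest and
$n$ lowest coefficients are those of $(z-x)(z-c)^M$. By Lemma \ref{line}, the inclusion
$\Gm\otimes K\to T(n,n)\otimes K$ is homotopic to $\Div(f)-M[c]$. This correspondence factors
through $V$.
\end{proof}

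\begin{lem}\label{detect}
Let $G\in\CI$ satisfy $G(\sA\otimes K)=0$ for all toric pairs $\sA$ and all $K$. Then
$G_\sY=0$ for every log smooth pair $\sY$.
\end{lem}

\begin{proof}
Let $(S,E)$ be a henselization of $\sY$. We show $G(S,E)=0$ by induction on the number of
components of $E$, for all $G$ at once. For $E=0$ use \ref{saito}(1). Otherwise, using
\'etale coordinates, we write $(S,E)$ as the henselization of $T(a,\infty)\otimes\sB$ at the
closed point of the zero section. Here $\sB=(B,E')$ is henselian and has one component less. By
induction, applied to the presheaves $G(T(a,b)\otimes-)$, we have
\begin{equation}\label{A1B}
G(T(a,\infty)\otimes\sB)=0.
\end{equation}

A section $\xi\in G(S,E)$ is defined on a connected affine \'etale neighborhood
$C\to\A^1_B$. We may assume that the inverse image $\Sigma\subset C$ of the zero section maps
isomorphically to $B$. Choose a compactification $\overline C$ of $C$ over $B$, and put
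$Z=\overline C\setminus C$.

Let $\sI$ be a coherent ideal on $\overline C$ which is trivial near $\Sigma$. As $\Sigma$ is
affine, the maps $H^1(\sI((n-1)\Sigma))\to H^1(\sI(n\Sigma))$ are surjective. They are maps of
noetherian modules, hence bijective for $n\gg0$. So for $n\gg0$ the sheaf $\sI(n\Sigma)$ has a
section which generates it along $\Sigma$. Let $f$ be such a section for $\sI=\sI_Z$ and some
$n\ge1$. The zero scheme $R$ of $1+f$ is disjoint from $\Sigma\cup Z$. Let $g$ be such a
section of $\sI_{Z\cup R}((nr+1)\Sigma)$, with $r\gg0$. Then $f+g=-1$ on $R$, and therefore
\[
\phi=(1+f)^r/(f+g)\colon\overline C\to\P^1_B
\]
is a morphism. It sends $Z$ to $\infty$ and has a simple zero along $\Sigma$. Thus
$C'=\phi^{-1}(\A^1_B)$ is open in $C$ and proper over $\A^1_B$, hence finite over $\A^1_B$.

Since $\phi^*(0)\ge\Sigma$, the transpose of $\phi|_{C'}$ is admissible. So
$\phi_*\xi$ lies in the group \eqref{A1B} and vanishes. As $\phi$ is \'etale along $\Sigma$, we
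have $S\times_{\A^1_B}C'=S\sqcup S'$, where both maps to $\A^1_B$ are given by $\phi$ and $S'$ is
finite over $S$. The closed points of $S'$ map to $C\setminus\Sigma$, and hence so does $S'$.
Therefore $0=\phi^*\phi_*\xi=\xi+\xi'$ on $S$, where $\xi'$ comes from $G(S,E')$. This group is
zero by induction.
\end{proof}

\begin{defn}\label{sat}
A rational presheaf $G\in\CI$ is \emph{saturated} if
\[
G(\sA\otimes K)_m\to G(\Gm^s\otimes K)_m
\]
is bijective for every toric pair $\sA$, of dimension $s$, every weight $m$ of $\sA$, and every
function field $K$.
\end{defn}

For example $\MO^q$ is saturated, since both sides consist of the forms
$z^m\sum_I\eta_I\wedge\dlog z_I$ with $\eta_I\in\Omega_K^\bullet$. If $G$ is saturated, then so
is $G^\sT=G(\sT\otimes-)$ for $\sT=T(a,b)$ with $0\le a\le\infty$ and $0<b\le\infty$. For
finite positive $a,b$ this follows from the definition, and in general by taking summands and
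colimits.

The next proposition is close to results of Koizumi \cite{Ko} and of \cite{KMS}. We give a proof
by weights.

\begin{prop}\label{coh}
Let $G$ be saturated and let $\sY=(Y,E)$ be log smooth.
\begin{enumerate}
\item $R\Gamma(\sY,G)=R\Gamma_\Nis(Y,G_\sY)$, and $R\Gamma(-,G)$ is cube invariant.
\item If $\sT$ is a product of pairs $T(a,b)$ with $0\le a\le\infty$ and $0<b\le\infty$, then
$R\Gamma(\sT,G)=G(\sT)$.
\item $R\Gamma(-,G)$ takes the blow-up square of a smooth centre $Z\subset Y$ transversal to
$|E|$ to a homotopy cartesian square.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{saito}(2) and Lemma \ref{torus}, applied to its kernel and cokernel, the map
$G\to\tilde h$ is bijective on $\Gm^s\otimes K$. For a weight $m$ of $\sA$, the composite
\[
G(\sA\otimes K)_m\to\tilde h(\sA\otimes K)_m\subset\tilde h(\Gm^s\otimes K)_m
\]
is therefore bijective. So $G\to\tilde h$ is bijective on all $\sA\otimes K$. By Lemma
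\ref{detect}, $G_\sY=\tilde h_\sY$, and likewise $(G^\sT)_\sY=(\tilde h^\sT)_\sY$ for
$\sT=T(a,b)$.

We claim that the projection $\pi$ to $Y$ satisfies
\begin{equation}\label{push}
R\pi_*G_{\sT\otimes\sY}=(G^\sT)_\sY.
\end{equation}
Suppose first that $\sT$ and $\sY$ are $\Z$-pairs. In degree zero the claim holds because
$\tilde h$ is a sheaf. Let $j$ be the inclusion into $\P^1\times Y$. The map
$\tilde h_{\cube\otimes\sY}\to j_*\tilde h_{\sT\otimes\sY}$ is injective, and its cokernel is
supported on $\{0,\infty\}\times Y$. So the higher direct images vanish by \ref{saito}(3). In
general we work locally on $Y$ and extract roots of $z$ and of the equations of the components
of $E$. This gives finite covers by log smooth $\Z$-pairs. By transfer, the map \eqref{push} is a
direct summand of the corresponding map for these covers. This proves the claim.

In particular $R\Gamma_\Nis(Y,G_\sY)$ is cube invariant. By iteration, the Nisnevich cohomology
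of $\sT\otimes\sB$ is $G(\sT\otimes\sB)$, for $\sT$ as in (2) and $\sB$ a henselization of a log
smooth pair.

Next let $q\colon Y'\to Y$ be the blow-up of a smooth centre $Z\subset|E|$ which has normal
crossings with $|E|$. We show that $G_\sY=Rq_*G_{\sY'}$. The cone is supported on $Z$. To
compute its stalks we may assume that
\[
\sY=\bigotimes_{i=1}^nT(a_i,\infty)\otimes\sB,\qquad Z=0\times B,\qquad a_0:=\sum_{i=1}^na_i>0,
\]
with $B$ henselian, and then it suffices to compare global cohomology. Let $u_1,\dots,u_n$ be
the rays of the fan of $\A^n$ and $u_0=\sum u_i$. The divisor of $u_i$ has multiplicity $a_i$
for $0\le i\le n$. Fix a character $m$ and put $m_i=\langle m,u_i\rangle$. Let $G_I$ be the
weight $m$ part of the value of $G$ on the chart with rays $u_i$, $i\in I$. The charts have no
higher cohomology. So we must show that the augmented \v Cech complex, with terms
\[
G_{\{1,\dots,n\}}\quad\text{and}\quad G_{J\cup\{0\}}\quad(J\subsetneq\{1,\dots,n\}),
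\]
is exact. For $i\in I$ we have the following.
\begin{itemize}
\item If $m_i<-a_i$ or $m_i=-a_i<0$, then $G_I=0$, by \ref{weights}.
\item If $m_i>-a_i$, then $G_I\to G_{I\setminus\{i\}}$ is bijective. With $\sA\otimes K$ in place
of $\sB$ this follows from saturation and \ref{weights}, and Lemma \ref{detect} gives it for
$\sB$.
\end{itemize}
If $m_0\le-a_0$, all terms vanish by the first point. If $m_0>-a_0$, then $m_j>-a_j$ for some
$j\ge1$. By the second point the terms then cancel in pairs: $G_{J\cup\{0,j\}}$ against
$G_{J\cup\{0\}}$ for $j\notin J$, and $G_{\{1,\dots,n\}}$ against
$G_{\{0,\dots,n\}\setminus\{j\}}$. This proves $G_\sY=Rq_*G_{\sY'}$.

By Hironaka's theorem, composites of such blow-ups are cofinal in the colimits of
\ref{sheaves}(1). This gives (1), and hence (2). Finally, (3) holds for every Nisnevich sheaf
of complexes on log smooth pairs which is cube invariant and invariant under the blow-ups just
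considered. This is the smooth blow-up excision theorem of \cite{KMS}, which extends \cite{KeS}.
\end{proof}

\begin{defn}
A morphism $F\to F'$ of homologically bounded below complexes of presheaves is an
\emph{equivalence} if $\RHom(F',G)\to\RHom(F,G)$ is a quasi-isomorphism for every saturated $G$.
\end{defn}

\begin{lem}\label{negligible}
If all stalks of a presheaf $F$ vanish, then $\RHom(F,G)=0$ for every saturated $G$. Hence a
morphism which is a quasi-isomorphism on all stalks is an equivalence.
\end{lem}

\begin{proof}
Let $\xi\in F(\sY)$ with $\sY$ log smooth and connected. By a \emph{model} we mean a composite
$Y'\to Y$ of blow-ups in smooth centres which have normal crossings with the boundary. We first
show that $\xi$ vanishes Nisnevich locally on some model.

Let $V$ be a valuation ring of $\overline{k(Y)}$ with a centre on $Y$. By assumption $\xi$
vanishes on a smooth subalgebra $A\subset V$. The ring $V$ is integral over the henselization of
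$V\cap k(Y)$. This henselization is a filtered union of rings $\sO(Y'')$, with $Y''$ affine and
\'etale over a model. For large $Y''$ the ring $\sO(Y'')[A]$ is finite over $\sO(Y'')$. It
defines a correspondence $Y''\to\Spec A$ over $Y$ of positive degree, so $\xi$ vanishes on
$Y''$. Since the Riemann--Zariski space is quasi-compact, $\xi$ vanishes \'etale locally on a
single model. By transfer it vanishes Nisnevich locally there.

Now we follow \cite[Lecture~13]{MVW}. We prove $\Ext^n(F,G)=0$ for all $F$ with zero stalks, by
induction on $n$. By the case $n-1$, a surjection between such presheaves induces an injection
on $\Ext^n$. We may assume that $F$ is a sheaf. By the first step it is then a quotient of a sum
of presheaves $\operatorname{Coker}(\Qtr(\sY')\to\Qtr(\sY))$, with $Y'$ a model. These have zero
stalks. The cokernel for a composite of blow-ups is an iterated extension of quotients of the
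cokernels for the single blow-ups. So it suffices to treat one blow-up, with connected centre $Z$
and exceptional divisor $Z'$. If $Z$ lies in the boundary, the cokernel is zero. Otherwise its
sheafification is resolved by
\[
\Qtr(\sZ')\to\Qtr(\sZ)\oplus\Qtr(\sY')\to\Qtr(\sY),
\]
and Proposition \ref{coh}(3) applies.
\end{proof}

\section{An acyclicity criterion}

The following proposition says that the Suslin homology of a fixed weight does not depend on the
multiplicities, as long as that weight occurs. It holds at the cost of changing the modulus of an
auxiliary factor.

\begin{prop}\label{slope}
Let $\sA$ be a toric pair, $m$ a weight of $\sA$, $\nu\ge1$ an integer and $\sZ$ a proper pair.
Then for every $i$ the map
\[
\{H_iS(\sA^\nu_m\otimes\sZ^N)\}_N\to\{H_iS(\sA_m\otimes\sZ^N)\}_N
\]
is a pro-isomorphism.
\end{prop}

\begin{proof}
For $m=0$ the map $\sA^\nu_0\to\sA_0$ is an isomorphism in $\Ho$. Let $m\ne0$ and put
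$F_N=\sA^\nu_m\otimes\sZ^N$, so that $F_N^{[\nu]}=\sA_m\otimes\sZ^{N/\nu}$. The nonzero weights of
$\cube^\nu$ are the $j$ with $0<j<\nu$. By Lemma \ref{rescale} it suffices to find an integer $C$
such that
\begin{equation}\label{zero}
h_qF_{CN}(\cube^\nu\otimes\sY)_j\to h_qF_N(\cube^\nu\otimes\sY)_j
\end{equation}
is zero for all such $j$ and all $q,N,\sY$. This depends only on the isomorphism class of
$\sA^\nu_m$ in $\Ho$.

\emph{Step 1: coordinates.} By \ref{weights},
\[
\sA^\nu_m\cong O^{\lambda_1}\otimes\dots\otimes O^{\lambda_s}\otimes\Gb^{\otimes(r-s)}
\]
with $s\ge1$, and we may assume that $\lambda=\lambda_1$ is the largest $\lambda_i$. Since $m$ is
a weight of $\sA$, we have $\lambda\nu<1$. Write $\lambda\nu=l/e$ with integers $0<l<e$. Put
$a_i=1/\lambda_i$ for $i\le s$ and $a_i=1$ for $i>s$. Then $\sA^\nu_m$ is a summand of
\[
\sP=T(0,1/\lambda)\otimes\bigotimes_{i=2}^rT(a_i,a_i).
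\]
We replace the first coordinate $x_1$ by $c=x_1\cdots x_s$. In the coordinates
$(c,x_2,\dots,x_r)$ our summand has weight $(1,0,\dots,0)$, and
\[
\|(c,x)\|=\max\bigl(\ell(c)/\lambda+\varphi_1(x),\ \varphi_0(x)\bigr),
\]
where
\[
\varphi_0(x)=\sum_{i=2}^ra_i|\ell(x_i)|,\qquad
\varphi_1(x)=\varphi_0(x)-\frac1\lambda\sum_{i=2}^s\ell(x_i).
\]
Fix integers $L\ge2\max a_i$ and $C\ge\max(L,\nu e)$. Each of $\varphi_0,\varphi_1$ is a sum of
functions of the single variables $\ell(x_i)$. These functions are positively homogeneous and
$L$-Lipschitz, and they are nonnegative because $a_i\ge1/\lambda$ for $i\le s$.

Let $\sP_C$ be the proper pair with the same interior as $\sP$ for which $\|(c,x)\|$ is given by
the same formula with $C\varphi_0,C\varphi_1$ in place of $\varphi_0,\varphi_1$. This piecewise
linear function defines a divisor on a toric compactification. The identity is a morphism
$\sP_C\to\sP$.

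\emph{Step 2: the summand factors through $\sP_C$.} Choose $\epsilon\in\Q[\theta]$ with
$\epsilon\equiv1$ modulo $(\theta-1)^2$ and $\epsilon(2^n)=0$ for $0<|n|<L$. Consider the two
correspondences on $\Gm$
\[
x\mapsto\epsilon(\sigma)[x],\qquad
\kappa\colon x\mapsto\Div(z^C-x)-\Div(z^C-1)+\epsilon(\sigma)[1].
\]
With rational coefficients, both have degree $1$, product $x$, and $p_n=0$ for $0<|n|<L$. For all
of their points, $\ell(z)$ lies between $0$ and $\ell(x)$. After clearing denominators, Lemma
\ref{line}(1) gives a homotopy between them on which $\ell(z)$ stays within $\ell^+(t)/L$ of this
interval.

Apply this homotopy to one coordinate $x_i$, $i\ge2$, keeping $c$ and the other coordinates
fixed. It raises $\varphi_0$ and $\varphi_1$ by at most $\ell^+(t)$, so it is a morphism
$\sP\otimes\cube\to\sP$. The operator $\epsilon(\sigma)$ in the variable $x_i$ is the identity on
our summand. Hence so is
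\[
(c,x)\mapsto(c,\kappa(x_2),\dots,\kappa(x_r)).
\]
On the points of $\kappa(x)$ we have $\ell(z)\in\{0,\ell(x)/C\}$, so this correspondence factors
through $\sP_C$. Therefore the image of \eqref{zero} is contained in the image of
\begin{equation}\label{PC}
h_q\Qtr(\sP_C\otimes\sZ^{CN})(\cube^\nu\otimes\sY)\to h_q\Qtr(\sP\otimes\sZ^N)(\cube^\nu\otimes\sY).
\end{equation}

\emph{Step 3: a torus action.} Put $\sY'=\sY\otimes\cube^{\otimes n}$, and let
$\xi\colon\cube^\nu\otimes\sY'\to\sP_C\otimes\sZ^{CN}$ be a morphism. For $g\in\Gm$ put
\[
\xi'(g,t,y)=g^{-l}\cdot\xi(g^et,y),
\]
where $g^{-l}$ acts on the coordinate $c$ only. We claim that $\xi'$ is a morphism
\[
T(\nu e,1)\otimes\cube^\nu\otimes\sY'\to\sP\otimes\sZ^N.
\]
Let $(c,x,w)$ be a point of $\xi(g^et,y)$, and compute $\|w\|$ in $\sZ$. We have
$l/\lambda=\nu e$, and $\xi$ is admissible. Hence
\begin{align*}
\ell(g^{-l}c)/\lambda+\varphi_1(x)+N\|w\|&\le\nu\bigl(\ell^+(g^et)-e\ell(g)\bigr)+\|y\|\\
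&\le\nu e\,\ell^+(1/g)+\nu\ell^+(t)+\|y\|,\\
\varphi_0(x)+N\|w\|&\le\bigl(\nu\ell^+(g^et)+\|y\|\bigr)/C\\
&\le\ell^+(g)+\nu\ell^+(t)+\|y\|.
\end{align*}
This proves the claim.

The assignment $\xi\mapsto\xi'$ is a map of complexes. Its restriction to $g=2^n$ is $\theta^n$,
where $\theta$ is pullback by $t\mapsto2^et$ followed by $c\mapsto2^{-l}c$. The zero-cycle
$\Pi_{\nu e,1}(\sigma)[1]$ on $T(\nu e,1)$ is homotopic to zero. So $\Pi_{\nu e,1}(\theta)$
annihilates the image of \eqref{PC}. All roots of $\Pi_{\nu e,1}$ are $\le1$, whereas $\theta$
acts on the target of \eqref{zero} as $2^{ej-l}>1$. Thus \eqref{zero} is zero.
\end{proof}

\begin{prop}\label{criterion}
An equivalence between complexes of rational presheaves with M-reciprocity induces a
quasi-isomorphism on $S(-)$.
\end{prop}

\begin{proof}
Passing to the cone, let $F$ be such a complex in homological degrees $\ge0$, with
$\RHom(F,G)=0$ for all saturated $G$. Fix $j$. We show that $H_jS(F)=0$.

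For $\sA,m,\nu,\sZ$ as in Proposition \ref{slope}, let $Q_N$ be the cone of
\[
C_\bullet(\sA^\nu_m\otimes\sZ^N)\to C_\bullet(\sA_m\otimes\sZ^N).
\]
The tower $\{H_iQ_N(k)\}_N$ is pro-zero for each $i$. We define complexes
$\sC_0=C_\bullet F\to\sC_1\to\cdots$ in the derived category of presheaves as follows. Consider
all the data $\sA,m,\nu,\sZ,N$, all $i\ge-1$, and all morphisms $Q_N[i]\to\sC_n$. For each of them
choose $N'\ge N$ such that $H_{j-i}Q_{N'}(k)\to H_{j-i}Q_N(k)$ is zero. Let $\sC_{n+1}$ be the cone
of the resulting map
\[
\bigoplus Q_{N'}[i]\to\sC_n.
\]
By the choice of $N'$, the map $H_j\sC_n(k)\to H_j\sC_{n+1}(k)$ is injective. Let $\sC$ be the
homotopy colimit of the $\sC_n$. Its homology presheaves lie in $\CI$ and vanish in negative
degrees, and $H_jS(F)$ injects into $H_j\sC(k)$.

By \eqref{adj}, the groups $\Hom(Q_N[i],\sC_n)$ are the relative terms in a long exact sequence
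containing the maps
\[
H_i\sC_n(\sA\otimes\sZ^N)_m\to H_i\sC_n(\sA^\nu\otimes\sZ^N)_m.
\]
They vanish for $i<-1$. By construction, their colimit over $N$ and $n$ vanishes for all $i$. By
M-reciprocity it follows that $H_i\sC(\sA\otimes Z^\circ)_m\to H_i\sC(\sA^\nu\otimes Z^\circ)_m$ is
bijective. Letting $\nu$ grow and $Z^\circ$ shrink, we see that every $H_i\sC$ is saturated.

Let $E$ be an injective resolution of the bounded complex of sheaves $a(\tau_{\le j}\sC)$. By
Proposition \ref{coh}(1), its homology presheaves are cube invariant. Hence
\[
\Hom(C_\bullet F,E)=\Hom(F,E)=0,
\]
by \eqref{adj} and the assumption on $F$. But the natural map $C_\bullet F\to E$ induces the
injection $H_jS(F)\to H_j\sC(k)=H_jE(k)$. So $H_jS(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
The complex $S(F^{[\infty]})$ is acyclic by Voevodsky's theorem \cite[Thm.~13.12]{MVW}. By
Corollary \ref{finite} we get $S(F)\simeq S(F\otimes\Q)$, and the latter is acyclic by Proposition
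\ref{criterion}.
\end{proof}

\section{Proof of the main theorem}

By Corollary \ref{finite}, it suffices to prove Theorem \ref{main} with rational coefficients. So
all presheaves are rational from now on.

\begin{no}
Let $O$ be the quotient of $\Qtr(T(0,2))$ by the point $0$, with coordinate $c$. It represents
$O^{1/2}$. Let $\Gb^{\wedge n}$ be the summand of $\Gb^{\otimes n}$ complementary to the subtori
$u_i=1$, where $u_1,\dots,u_n$ are the coordinates. The form
\[
\eta_n=c\,\dlog u_1\wedge\dots\wedge\dlog u_n
\]
defines a morphism $O\otimes\Gb^{\otimes n}\to\MO^n$, which factors through
$O\otimes\Gb^{\wedge n}$.

In degree zero the next proposition is known \cite{RSY}, and goes back to Bloch and Esnault
\cite{BE}. The point is the vanishing in all other degrees.
\end{no}

\begin{prop}\label{additive}
The form $\eta_n$ induces a quasi-isomorphism $S(O\otimes\Gb^{\wedge n})\simeq\Omega^n_k$.
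\end{prop}

\begin{proof}
Throughout the proof, $G$ is a saturated presheaf.

\emph{Step 1: tensor powers of the additive group.} For $1<b\le2$ and
$\mathbf j=(j_0,\dots,j_n)$ put
\[
M_{\mathbf j}=\Qtr\bigl((\P^{j_0},bH)\otimes\A^{j_1}\otimes\dots\otimes\A^{j_n}\bigr),
\]
where $H$ is the hyperplane at infinity. The bar construction for addition in each of the $n+1$
blocks makes $M$ a multisimplicial presheaf. Let $\sH_n^b$ be the quotient of $M_{(1,\dots,1)}$ by
the boundaries from the terms $M_{(1,\dots,2,\dots,1)}$. Projection gives a map from the total
complex,
\begin{equation}\label{bar}
\operatorname{Tot}M\to\sH_n^b[n+1].
\end{equation}
Let $\sigma_i$ be multiplication by $2$ on the $i$-th block, and let
$\mathfrak m=(\sigma_i-2)_i\subset\Q[\sigma_0,\dots,\sigma_n]$. All $\sigma_i$ act as $2$ on
$\sH_n^b$.

Put $I_b=\varpi^{-1/b}V$. The stalk of $\operatorname{Tot}M$ at $(V,\varpi)$ computes the rational
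homology of the group $I_b\times V^n$. This homology is the sum of the spaces
\[
\Lambda^{j_0}I_b\otimes\Lambda^{j_1}V\otimes\dots\otimes\Lambda^{j_n}V,
\]
formed over $\Q$, and $\sigma_i$ acts on them as $2^{j_i}$. The map \eqref{bar} is the projection to
the summand $\sH_n^b(V,\varpi)=I_b\otimes V^{\otimes n}$. So the stalks of each homology presheaf
of the cone of \eqref{bar} are killed by one polynomial outside $\mathfrak m$. By Lemma
\ref{negligible}, \eqref{bar} induces an isomorphism on $\Ext^*(-,G)_{\mathfrak m}$.

We compute $\Ext^*(\operatorname{Tot}M,G)_{\mathfrak m}$ from the normalized parts of the groups
$\Ext^q(M_{\mathbf j},G)$, that is, from the classes which vanish on all coordinate hyperplanes.
The pair $T(0,b)$ acts on each coordinate of $(\P^{j_0},bH)$, and $[2]=2[1]-[0]$ in
$h_0T(0,b)(k)$. So $\sigma_0$ acts on the normalized part as $2^{j_0}$, and only $j_0=1$
contributes. For $j_0=1$, Proposition \ref{coh}(2) leaves only $q=0$. In the normalized part each
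coordinate has weight $\ge1$, while localization at $\mathfrak m$ selects total weight $1$ in each
block. Hence only $\mathbf j=(1,\dots,1)$ contributes, and
\[
\RHom(\sH_n^b,G)=G(T(0,b)\otimes\A^n)_{(1,\dots,1)}=G(\Gm^{n+1})_{(1,\dots,1)}.
\]
This does not depend on $b$. So the same formula holds for
$\sH_n=\varinjlim_{b\to1}\sH_n^b$.

\emph{Step 2: the Hochschild complex.} Multiplication of cyclically adjacent coordinates
$a_0,\dots,a_n$ makes $\sH_\bullet$ a complex. Its stalk is the Hochschild complex of $V$ over $\Q$
with coefficients in the flat module $\bigcup_bI_b$. The ring $V$ is a filtered union of smooth
$\Q$-algebras. By the Hochschild--Kostant--Rosenberg theorem \cite[Thm.~3.4.4]{Lo} and
\ref{forms}, the forms $a_0\,\dd a_1\wedge\dots\wedge\dd a_n$ define a map
\[
\sH_\bullet\to\bigoplus_n\MO^n[n]
\]
which is a quasi-isomorphism on stalks. By Lemma \ref{negligible} it is an equivalence.

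\emph{Step 3: comparison with the multiplicative bar complex.} Let $B_n=O\otimes\Gm^n$ and
$\overline B_n=O\otimes\Gb^{\otimes n}$, with the bar differential for multiplication. The maps
\[
(c,u)\mapsto(c/u_1\cdots u_n,\,u_1,\dots,u_n)
\]
define a morphism of complexes $B_\bullet\to\sH_\bullet$. It fits into a commutative square
\[
\begin{CD}
B_\bullet@>>>\sH_\bullet\\ @VVV @VVV\\ \overline B_\bullet@>{\eta}>>\bigoplus_n\MO^n[n].
\end{CD}
\]
By Proposition \ref{coh}(2), $\RHom(B_\bullet,G)$ is the complex with terms
$\bigoplus_{m\in\Z^n}G(\Gm^{n+1})_{(1,m)}$. The face maps are surjective homomorphisms of tori, so
they pull back nonzero characters to nonzero characters. Hence the part with $m=0$ is a direct
summand of this complex. By saturation, $\RHom(\overline B_\bullet,G)$ maps isomorphically onto this
summand. By Step 1 so does $\RHom(\sH_\bullet,G)$, since $a_0\cdots a_n$ pulls back to $c$. By
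Step 2, $\eta$ is therefore an equivalence. Its source and target have M-reciprocity, so
Proposition \ref{criterion} gives
\begin{equation}\label{BG}
\eta\colon H_nS(\overline B_\bullet)\xrightarrow{\ \sim\ }\Omega^n_k.
\end{equation}

\emph{Step 4: separating the degrees.} The correspondence
$\psi(u)=\frac12([\sqrt u]+[-\sqrt u])$ on $\Gb$ is compatible with the face maps, so it acts on
$\overline B_\bullet$. By Lemma \ref{line}, in $\Ho$ it fixes the point $1$ and acts on
$\Gb^{\wedge p}$ as $2^{-p}$. Hence the spectral sequence
\[
E^1_{p,i}=H_iS(O\otimes\Gb^{\wedge p})\Longrightarrow H_{p+i}S(\overline B_\bullet)
\]
degenerates, and $E^1_{p,i}$ is the $2^{-p}$-eigenspace of $\psi$ on the abutment. On the other
hand $\psi^*\eta_n=2^{-n}\eta_n$, so by \eqref{BG} $\psi$ acts on $H_nS(\overline B_\bullet)$ as
$2^{-n}$. Thus $E^1_{p,i}=0$ for $i\ne0$, and $\eta_n$ identifies $E^1_{n,0}$ with $\Omega^n_k$.
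\end{proof}

\begin{no}\label{defect}
For a presheaf $F$, let $N(F)$ be the total complex of the square \eqref{square}. It is an exact
functor of $F$. By Theorem \ref{acyclic} and \eqref{RF}, applied to $F$ and to $F^{[\infty]}$, it is
acyclic if $F$ has M-reciprocity and $aF=0$.

For an arbitrary pair $\sY$, let $\widehat N(\sY)$ be the pro-system of the complexes
$N(\overline{\sY})$, where $\overline{\sY}$ runs through the compactifications of $\sY$. We regard
it as a complex in the abelian category of pro-vector spaces. By \ref{sheaves}(2) it is functorial
in $\sY$. Its homology defines functors on $\Ho$, since $\cube^{1/\nu}$ is contractible for all
$\nu\ge1$. By \ref{sheaves}(4), $\widehat N$ takes elementary Nisnevich squares of log smooth pairs
to homotopy cocartesian squares.
\end{no}

\begin{lem}\label{toric}
Let $\sA$ be a toric pair. Then $N(\sA_0\otimes Z)$ is acyclic for every smooth proper $Z$, and
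$N(\sA_m)$ is acyclic for every weight $m\ne0$.
\end{lem}

\begin{proof}
The maps $\sA_0\to\sA_0^{1/\nu}$ are isomorphisms in $\Ho$. So for $F=\sA_0\otimes Z$ both rows of
\eqref{square} are quasi-isomorphisms.

Let $m\ne0$. Then $m$ is not a weight of $\sA^{1/\nu}$ for $\nu\gg0$, so both terms in the right
column of \eqref{square} are acyclic. We must show that $\rho\colon S(\sA_m)\to R(\sA_m)$ is a
quasi-isomorphism. Both functors invert equivalences between presheaves with M-reciprocity, by
Proposition \ref{criterion} and because the $\MO^q$ are saturated.

Choose an automorphism of $\Gm^s$ which pulls $m$ back to $(j,0,\dots,0)$ with $j>0$. For $L\gg0$
it is a morphism $T(L,L)^{\otimes s}\to\sA$. We obtain maps
\[
\sA_m\leftarrow O^{j/L}\otimes\Gb^{\otimes(s-1)}\to O\otimes\Gb^{\otimes(s-1)},
\]
which are equivalences by Proposition \ref{coh}(2) and Definition \ref{sat}. So it remains to treat
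$F=O\otimes\Gb^{\wedge n}$. Here $\RHom(F,\MO^\bullet)$ is
$\Omega_k^\bullet\eta_n\oplus\Omega_k^\bullet\dd\eta_n$, which is the free dg module on one generator
of degree $n$. Hence $R(F)=\Omega_k^n$, and $\rho$ is given by $\eta_n$. Now apply Proposition
\ref{additive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $e$ that $\widehat N(\sA\otimes\sZ)$ is acyclic for all toric pairs $\sA$
and all log smooth pairs $\sZ=(Z,E)$ of dimension $\le e$, proper or not. The theorem is the case
$\sA=\Spec k$. We may assume that $Z$ is connected of dimension $e$. By taking summands and limits,
the induction hypothesis also holds when $\sA$ has factors $T(a,\infty)$ with $0\le a\le\infty$.

We first show that $\widehat N(\sA\otimes\sZ)$ does not change if we remove a nowhere dense closed
subset $W$ from $Z$. By stratifying $W$, we may assume that it is smooth and lies in one open stratum
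of the stratification of $Z$ by $|E|$. By \ref{defect}, the cone of
\[
\widehat N(\sA\otimes(\sZ\setminus W))\to\widehat N(\sA\otimes\sZ)
\]
satisfies Mayer--Vietoris for open covers of $Z$, and \'etale excision. Locally there are \'etale
coordinates with $W=\{x_1=\dots=x_r=0\}$ and $E=\sum_{i\le r}a_i\Div(x_i)$, $a_i\ge0$. By the usual
comparison of \'etale neighborhoods, we may therefore assume that
\[
\sZ=\bigotimes_{i=1}^rT(a_i,\infty)\otimes W.
\]
The induction hypothesis applies to this pair, and to all intersections of the open sets
$\{x_i\ne0\}$, which cover $Z\setminus W$. So the cone is acyclic.

Consequently the acyclicity of $\widehat N(\sA_m\otimes\sZ)$ depends only on the function field of
$Z$. For $m=0$ we replace $\sZ$ by a smooth proper model with empty modulus and apply Lemma
\ref{toric}.

Let $m\ne0$, so that $\sA_m$ has a tensor factor $O^\lambda$. After shrinking, we may assume that
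$E=0$ and that $Z$ is finite \'etale over a dense affine open subset $B\subset\A^e$, with $\sO(Z)$
free over $\sO(B)$. Let $f_1,\dots,f_n$ be a basis and $f_1^*,\dots,f_n^*$ its dual basis for the
trace form. The correspondences
\[
(c,z)\mapsto(f_i(z)c,\ z|_B),\qquad(c,y)\mapsto\sum_{z|_B=y}(f_i^*(z)c,\ z),
\]
where $z|_B$ is the image of $z$ in $B$, define morphisms
\[
O^\lambda\otimes Z\to(O^\lambda\otimes B)^{\oplus n}\to O^\lambda\otimes Z
\]
in $\Ho$. By Lemma \ref{line}, the action of a regular function on $O^\lambda\otimes(Z\times_BZ)$ is
additive in the function. Since $\sum f_i\otimes f_i^*$ is the characteristic function of the diagonal
of $Z\times_BZ$, the composite is the identity.

Thus the homology of $\widehat N(\sA_m\otimes Z)$ is a direct summand of that of
$\widehat N(\sA_m\otimes B)^{\oplus n}$. Finally, by the first step and cube invariance,
\[
\widehat N(\sA_m\otimes B)\simeq N(\sA_m\otimes\cube^{\otimes e})\simeq N(\sA_m),
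\]
and this complex is acyclic by Lemma \ref{toric}.
\end{proof}

\begin{thebibliography}{KMSY3}

\bibitem[BE]{BE} S. Bloch, H. Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. Kato
(2003).

\bibitem[BK]{BK} F. Binda, A. Krishna, \emph{Suslin homology via cycles with modulus and
applications}, arXiv:2202.06808.

\bibitem[BRS]{BRS} F. Binda, K. R\"ulling, S. Saito, \emph{On the cohomology of reciprocity sheaves},
Forum Math. Sigma 10 (2022).

\bibitem[BS]{BS} F. Binda, S. Saito, \emph{Relative cycles with moduli and regulator maps}, J. Inst.
Math. Jussieu 18 (2019).

\bibitem[KaM]{KaM} B. Kahn, H. Miyazaki, \emph{Topologies on schemes and modulus pairs},
arXiv:1910.14595.

\bibitem[KMSY1]{KMSY1} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, I},
\'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem[KMSY2]{KMSY2} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, II},
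\'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem[KMSY3]{KMSY3} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, III},
Ann. K-Theory 7 (2022).

\bibitem[KSY]{KSY} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves}, with two appendices by
K. R\"ulling, Compos. Math. 152 (2016).

\bibitem[KaiM]{KaiM} W. Kai, H. Miyazaki, \emph{Suslin's moving lemma with modulus},
arXiv:1604.04356.

\bibitem[KeM]{KeM} S. Kelly, H. Miyazaki, \emph{Hodge cohomology with a ramification filtration, II},
arXiv:2306.06864.

\bibitem[KeS]{KeS} S. Kelly, S. Saito, \emph{Smooth blowup square for motives with modulus},
arXiv:1907.12759.

\bibitem[Ko]{Ko} J. Koizumi, \emph{Blow-up invariance of cohomology theories with modulus},
arXiv:2306.14803.

\bibitem[KoM]{KoM} J. Koizumi, H. Miyazaki, \emph{A motivic construction of the de Rham--Witt
complex}, arXiv:2301.05846.

\bibitem[KMS]{KMS} J. Koizumi, H. Miyazaki, S. Saito, \emph{Motivic homotopy theory with ramification
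filtrations}, arXiv:2504.02223.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem[Ma]{Ma} K. Matsumoto, \emph{Voevodsky motives and motives with modulus with finite
coefficients in characteristic zero}, arXiv:2609.36714.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky, C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay
Math. Monogr. 2, 2006.

\bibitem[Mi]{Mi} H. Miyazaki, \emph{Cube invariance of higher Chow groups with modulus}, J. Algebraic
Geom. 28 (2019).

\bibitem[Na]{Na} T. Nakamura, \emph{The comparison of the 0-th Suslin homology and Chow groups of
0-cycles with modulus}, arXiv:2412.03891.

\bibitem[RS]{RS} K. R\"ulling, S. Saito, \emph{Reciprocity sheaves and their ramification
filtrations}, arXiv:1812.08716.

\bibitem[RSY]{RSY} K. R\"ulling, R. Sugiyama, T. Yamazaki, \emph{Tensor structures in the theory of
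modulus presheaves with transfers}, Math. Z. 300 (2022).

\bibitem[RY]{RY} K. R\"ulling, T. Yamazaki, \emph{Suslin homology of relative curves with modulus},
arXiv:1505.05922.

\bibitem[Sa]{Sa} S. Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. 366 (2020).

\bibitem[SV]{SV} A. Suslin, V. Voevodsky, \emph{Singular homology of abstract algebraic varieties},
Invent. Math. 123 (1996).

\end{thebibliography}

\end{document}
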